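\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hm}{H^-}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}

\title[Independence of rationally slice knots]{A short proof of the linear independence of rationally slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom, Kang, Park, and Stoffregen proved that the odd cables of the figure-eight knot, which bound disks in a rational homology ball, are linearly independent in the knot concordance group. We give a short proof. It uses a numerical concordance invariant that satisfies an ultrametric inequality under connected sum, and the action of the knot Floer involution on a vector space of dimension three.
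\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be the smooth \emph{knot concordance group}. Allowing concordances to lie in any rational homology cobordism from $S^3$ to itself gives the \emph{rational concordance group} $\cC_{\mathbb Q}$ and a surjection
\[ \psi \colon \cC \to \cC_{\mathbb Q}. \]
The knots in its kernel are called \emph{rationally slice}. Cochran deduced from work of Fintushel-Stern \cite{FS} that the figure-eight knot $E$ is one of them, and Cha \cite[Theorem 4.16]{Cha} found a subgroup $(\Z/2\Z)^\infty$ of $\ker\psi$. The first elements of infinite order are due to Hom-Kang-Park-Stoffregen.

\begin{theorem}[{\cite[Theorem 1.1]{HKPS}}]\label{thm:kernel}
There is an embedding of $\Z^\infty$ into $\ker \psi$.
\end{theorem}

For $n \geq 2$, write $K_n$ for the $(2n-1,-1)$-cable of $E$. Cabling a rational concordance from $E$ to the unknot gives one from $K_n$ to the unknot $T_{2n-1,-1}$, so $K_n$ is rationally slice. Hendricks-Manolescu \cite{HM} assign to each knot an \emph{$\iota_K$-complex}, and Zemke \cite{Zemke} showed that its \emph{local equivalence} class is a concordance invariant. Theorem~\ref{thm:kernel} is therefore a consequence of the following.

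\begin{theorem}[{\cite[Theorem 1.3]{HKPS}}]\label{thm:main}
No non-trivial linear combination of the knots $K_n$, $n\geq 2$, has an $\iota_K$-complex that is locally equivalent to that of the unknot.
\end{theorem}

In this article, we give a shorter proof of Theorem~\ref{thm:main}. We define an invariant $N(K) \in \Z_{\geq 0} \cup \{\infty\}$ of local equivalence, which measures the $U$-torsion needed to account for the failure of $\iota_K$ to fix a generator of knot Floer homology. It vanishes for the unknot, and we show that
\[ N(K \# K') \leq \max\{N(K), N(K')\}, \qquad N(K_n) \leq 1, \qquad N(-K_n) = n. \]
Linear independence follows at once.

The proof in \cite{HKPS} finds the knot Floer complex of $K_n$ modulo $UV$ by immersed curves, obtains its Maslov gradings from work of Petkova \cite{Petkova}, lifts the differential to $\F[U,V]$, narrows down $\iota_K$ by a sequence of explicit homotopies, and finally analyzes maps between tensor products of these complexes. We keep only the first step. The next three are replaced by a computation in a vector space of dimension three (Lemma~\ref{lem:b}), and the last by the inequality above.

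No result of \cite{HKPS} is assumed, but we borrow from it. Proposition~\ref{prop:cable} and Lemma~\ref{lem:b} are parts of \cite[Proposition 3.1 and Lemma 4.1]{HKPS}, and the idea of testing the relation $\iota_K^2 \simeq 1+\Psi\Phi$ modulo $(U^n, UV, V^n)$ comes from the proof of that lemma. The invariant $N$ depends only on $\HFKm$ and the action of $\iota_K$ on $\HFKhat$. This is the setting introduced by Kang-Park \cite{KP}, who used involutive bordered Floer homology to compare cables of certain torsion knots with model complexes having arrows of length $n$, and so obtained infinite independent \emph{subfamilies} of such cables (see also \cite{HKP}). One may view $N$ as a numerical form of their comparison, in the spirit of the torsion order of \cite{AE, JMZ}. We reach the whole family $\{K_n\}$ because the upper bound in Proposition~\ref{prop:values} is sharp: it sees only the shorter of the two arrows at a generator.

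The same invariant bounds the \emph{concordance unknotting number} $u_c(K)$, the least unknotting number in the concordance class of $K$. For $K = K_n$, the next statement is \cite[Corollary 1.5]{HKPS}.

\begin{corollary}\label{cor:unknotting}
If $K$ is a linear combination of the knots $K_m$ in which $K_n$ has non-zero coefficient, then $u_c(K) \geq n$.
\end{corollary}

\section*{Organization}
Section~\ref{sec:background} states the results we quote on $\iota_K$-complexes and immersed curves. Section~\ref{sec:complex} describes the complex of $K_n$ modulo $UV$. In Section~\ref{sec:involution}, we define $N$ and prove Theorem~\ref{thm:main}, and in Section~\ref{sec:unknotting} we deduce Corollary~\ref{cor:unknotting}.

\section{Background}\label{sec:background}

Let $\F = \Z/2\Z$. The ring $\F[U,V]$ has a bigrading $(\gr_U, \gr_V)$ in which $U$ and $V$ have degrees $(-2,0)$ and $(0,-2)$, and the \emph{Alexander grading} is $A = \frac12(\gr_U - \gr_V)$. Our complexes over this ring are free, finitely generated, and bigraded, and their bases are homogeneous. Given a basis, let $D_U$ and $D_V$ differentiate the coefficients with respect to $U$ and $V$, and put
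\[ \Phi = \partial D_U + D_U \partial, \qquad \Psi = \partial D_V + D_V \partial. \]
These are $\F[U,V]$-linear chain maps, and their homotopy classes do not depend on the basis \cite[Corollary 2.9]{Zemke}.

An \emph{$\iota_K$-complex} is a complex $C$, whose homology becomes $\F[U^{\pm1},V^{\pm1}]$ on inverting $U$ and $V$, together with a chain map $\iota \colon C \to C$ that exchanges $U$ with $V$ and $\gr_U$ with $\gr_V$ and satisfies
\begin{equation}\label{eq:square}
\iota^2 \simeq 1 + \Psi\Phi.
\end{equation}
One has $\iota^4 \simeq 1$, so $\iota$ is a homotopy equivalence. A \emph{local map} is a linear, bigrading-preserving chain map that commutes with $\iota$ up to a homotopy exchanging $U$ and $V$, and that becomes a quasi-isomorphism on inverting $U$ and $V$. Two $\iota_K$-complexes are \emph{locally equivalent} if there are local maps in both directions. The knot Floer complex $\CFK(K)$, with the involution of \cite{HM}, is an $\iota_K$-complex.

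\begin{theorem}[{\cite[Theorems 1.1 and 1.5, Proposition 2.6]{Zemke}}]\label{thm:zemke}
Local equivalence classes form an abelian group $\mathfrak I_K$. The product is $C \otimes C'$ with the map $(1 + \Phi \otimes \Psi)(\iota \otimes \iota')$, the identity is $\F[U,V]$, and the inverse of $(C,\iota)$ is the dual $(C^*, \iota^*)$. The assignment $K \mapsto [\CFK(K)]$ is a homomorphism $\cC \to \mathfrak I_K$.
\end{theorem}

We write
\[ \Hm(C) = H_*(C/(V)), \qquad \Hh(C) = H_*(C/(U,V)), \]
and let $\pi \colon \Hm(C) \to \Hh(C)$ be the natural map. For a knot, these groups are $\HFKm$ and $\HFKhat$. The first is an $\F[U]$-module, and $\iota$ acts on the second.

Say that $C$ is \emph{of $S^3$-type} if $C/(U-1)$, graded by $\gr_V$, is homotopy equivalent to $\F[V]$ with its generator in degree zero. The complex of a knot has this property, since setting $U=1$ gives $\mathit{CF}^-(S^3)$, and the property passes to duals and tensor products.

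\begin{lemma}\label{lem:tower}
Let $C$ and $C'$ be of $S^3$-type, and let $\xi \in \Hm(C)$ and $\xi' \in \Hm(C')$ be homogeneous and non-torsion. Then $\gr_V(\xi) = 0$, the class $\xi \otimes \xi'$ is non-torsion, and so is the image of $\xi$ under any local map $C \to C'$.
\end{lemma}

\begin{proof}
A homogeneous class is non-torsion exactly when it has non-zero image in $H_*(C/(U-1,V))$, which is $\F$ in $\gr_V$-degree zero. This gives the first two claims. After setting $U = 1$, a local map is homotopic to a degree-preserving map $\F[V] \to \F[V]$ that becomes an isomorphism on inverting $V$. Such a map is the identity, and so it remains an isomorphism on setting $V=0$.
\end{proof}

Next we recall how $\CFK(K)/(UV)$ is read from the immersed multicurve of $K$; see \cite[Section 4]{HRW} and \cite{KWZ, Hanselman}. The multicurve lies in the cylinder $(\mathbb R/\Z) \times \mathbb R$ and avoids \emph{pegs} placed at the heights $\Z + \frac12$ on a vertical line $\mu$. Suppose that its local systems are trivial and that it meets $\mu$ minimally, at integer heights. Then, up to homotopy equivalence, the intersection points form a basis of $\CFK(K)/(UV)$, and $A$ is the height. An arc on the right of $\mu$ passing $\ell$ pegs is a \emph{$U$-arrow of length $\ell$} from its lower end $x$ to its upper end $y$, that is, a term $U^\ell y$ in $\partial x$. An arc on the left of $\mu$ is likewise a \emph{$V$-arrow} from its upper end to its lower end. The one arc that goes around the cylinder contributes nothing.

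\begin{theorem}[{\cite[Theorem 1]{HW}}]\label{thm:HW}
The multicurve of the $(p,q)$-cable of $K$ is obtained as follows. Place $p$ copies of the multicurve of $K$ side by side, stretched vertically by a factor of $p$, with each copy $q$ units below the one on its left and the whole picture centered at height zero. Join consecutive loose ends, and slide all pegs horizontally onto one vertical line, dragging the curves along.
\end{theorem}

\section{The cables of the figure-eight knot modulo $UV$}\label{sec:complex}

Fix $n \geq 2$ and put $p = 2n-1$. Let $C_n$ be a \emph{reduced} model of the $\iota_K$-complex of $K_n$, meaning that $\partial \equiv 0$ modulo $(U,V)$. In this section we describe $C_n/(UV)$ with its Alexander grading.

\begin{proposition}\label{prop:cable}
The complex $C_n$ has the following basis, where $|j| \leq n-1$:
\begin{center}
\begin{tabular}{c@{\hspace{25pt}}c@{\hspace{25pt}}c}
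\hline
 & $\partial$ \textup{modulo} $UV$ & $A$ \\
\hline
$a$ & $0$ & $0$ \\
$b_j$ & $U^{n+j} c_j + V^{n-j} e_j$ & $0$ \\
$c_j$ & $V f_j$ & $n+j$ \\
$d_j$ & $U^{n+j-1} f_j + V^{n-j-1} g_j$ & $0$ \\
$e_j$ & $U g_j$ & $-(n-j)$ \\
$f_j$ & $0$ & $n+j-1$ \\
$g_j$ & $0$ & $-(n-j-1)$ \\
\hline
\end{tabular}
\end{center}
There are two exceptions. For $j = n-1$, the elements $d_j, g_j$ are absent and $\partial e_j \equiv U^p f_j$. For $j = -(n-1)$, the elements $d_j, f_j$ are absent and $\partial c_j \equiv V^p g_j$.
\end{proposition}

\begin{proof}
Given an arc $\alpha$ joining two pegs, let $\gamma(\alpha)$ be the closed curve that follows $\alpha$, circles one end counterclockwise, returns along $\alpha$, and circles the other end clockwise. The complex of $E$ is the sum of a single generator and a unit square. Its multicurve consists of a horizontal line and $\gamma(\alpha)$, where $\alpha$ is the vertical segment between the pegs at heights $\pm\frac12$, and the local systems are trivial.

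Apply Theorem~\ref{thm:HW}. The horizontal line is the curve of the unknot, so it becomes the curve of $T_{p,-1}$, which is again a horizontal line. This gives $a$. Number the copies by $j = -(n-1), \dots, n-1$ from left to right. The pegs of copy $j$ lie at the heights $j + \frac p2 + p\Z$, and its closed component is $\gamma(\alpha_j)$, where $\alpha_j$ is the vertical segment from height $j - \frac p2$ to height $j + \frac p2$. It suffices to follow $\alpha_j$ as the pegs slide.

A peg at height $h$ with $0 < h < j + \frac p2$ belongs to copy $h - \frac p2 < j$, so it is to the left of $\alpha_j$. A peg with $j - \frac p2 < h < 0$ belongs to copy $h + \frac p2 > j$, so it is to the right. After sliding, $\alpha_j$ therefore descends on the right of $\mu$, crosses $\mu$ at height $0$, and continues down on the left. Hence $\gamma(\alpha_j)$ meets $\mu$ successively at the heights
\[ 0, \quad n+j, \quad n+j-1, \quad 0, \quad -(n-j-1), \quad -(n-j), \]
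and the arcs between these points lie alternately on the right and on the left, starting on the right. Naming the points $b_j, c_j, f_j, d_j, g_j, e_j$ in this order gives the table. If $|j| = n-1$, one arc at $d_j$ passes no peg. Pulling it across $\mu$ merges its two neighbors into an arc of length $p$, which gives the exceptions.

Finally, a homotopy equivalence of reduced complexes is an isomorphism, and a basis of $C_n/(UV)$ lifts to a basis of $C_n$.
\end{proof}

Let $C$ be $C_n$ or $C_n^*$. We give $C_n^*$ the dual basis, which reverses all arrows, and we write $a$ for $a^*$ when treating both cases together. Every basis element other than $a$ meets exactly one $U$-arrow and one $V$-arrow. Thus
\begin{equation}\label{eq:Hminus}
\Hm(C) = \F[U] \cdot a \;\oplus \bigoplus_{x \to U^\ell y} \F[U]/(U^\ell) \cdot y,
\end{equation}
where the sum is over the $U$-arrows, and similarly for $H_*(C/(U))$. Since $A(a)=0$, Lemma~\ref{lem:tower} places $a$ in bigrading $(0,0)$.

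Call a basis element a \emph{sink} if both of its arrows point toward it. The sinks of $C_n$ are the $f_j$ and $g_j$, and each receives an arrow of length $1$. The sinks of $C_n^*$ are the $b_j^*$ and $d_j^*$, and each receives an arrow of length at most $n - |j|$.

\section{The involution and linear independence}\label{sec:involution}

We first establish two facts about $\iota$, and then use them to evaluate the invariant $N$. As $C_n$ and $C_n^*$ are reduced, their bases are also bases of $\Hh$. We omit the subscript $j$ when it is $0$.

\begin{lemma}\label{lem:a}
Let $C$ be $C_n$ or $C_n^*$. In $\Hh(C)$, the element $\iota(a) + a$ is a sum of sinks.
\end{lemma}

\begin{proof}
Like $a$, the element $\iota(a)$ is a cycle modulo $U$ and modulo $V$. Its image in $\Hh(C)$ therefore involves no basis element with an outgoing arrow. Since $a$ is non-torsion in $H_*(C/(U))$, the class $\iota(a)$ is non-torsion in $\Hm(C)$. It has bigrading $(0,0)$, so its coefficient of $a$ is $1$ by \eqref{eq:Hminus}.
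\end{proof}

\begin{lemma}\label{lem:b}
In $\Hh(C_n)$, we have $\iota(b) = b + a$.
\end{lemma}

\begin{proof}
Let $I = (U^n, UV, V^n)$, and let $M$ be the part of $H_*(C_n/I C_n)$ in Alexander grading zero. Then $\iota$ is an automorphism of $M$. We compute $M$, and then evaluate \eqref{eq:square} on it.

Each basis element $x$ with $|A(x)| < n$ contributes one generator to $C_n/IC_n$ in Alexander grading zero, namely $U^{A(x)}x$ if $A(x) \geq 0$ and $V^{-A(x)}x$ otherwise. The other basis elements contribute nothing. For $j > 0$, the generators cancel in pairs,
\[ b_j \mapsto V^{n-j} e_j, \qquad d_j \mapsto V^{n-j-1} g_j, \]
where the second pair is absent if $j = n-1$. The case $j<0$ is symmetric. For $j = 0$, the generators are $b, d, U^{n-1}f, V^{n-1}g$, and the only differential is $d \mapsto U^{n-1}f + V^{n-1}g$. Hence $M$ has basis
\[ [a], \qquad [b], \qquad \theta = [U^{n-1}f] = [V^{n-1}g]. \]

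We claim that $\Psi\Phi[b] = \theta$. In $C_n$, write
\[ \partial b = U^n c + V^n e + UV y \]
for some element $y$. Dividing the equation $\partial^2 b = 0$ by $UV$ gives
\[ \partial y \equiv U^{n-1} f + V^{n-1} g \pmod I. \]
The operator $VD_V$ preserves $IC_n$, since $I$ is generated by monomials. So, modulo $I$,
\begin{align*}
\Phi b &\equiv nU^{n-1}c + Vy, \\
U^{n-1}\Psi c &\equiv U^{n-1} f, \\
V \Psi y &= VD_V(\partial y) + \partial(VD_V y) \equiv (n-1)V^{n-1}g + \partial(VD_V y).
\end{align*}
It follows that $\Psi\Phi[b] = n\theta + (n-1)\theta = \theta$, as claimed. By \eqref{eq:square}, $\iota^2[b] \neq [b]$.

The natural map $M \to \Hh(C_n)$ commutes with $\iota$. Its kernel is spanned by $\theta$, and its image by $a$ and $b$. Thus $\iota(\theta) = \theta$, and $\iota$ preserves the span of $a$ and $b$ in $\Hh(C_n)$. There $\iota(a) = a$ by Lemma~\ref{lem:a}, since $b$ is not a sink, and so $\iota(b)$ is $b$ or $b+a$. In the first case, $\iota[b]$ would be $[b]$ or $[b] + \theta$ in $M$, and either would give $\iota^2[b] = [b]$.
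\end{proof}

\begin{definition}\label{def:N}
Let $C$ be an $\iota_K$-complex of $S^3$-type. Define $N(C)$ to be the least $k \geq 0$ for which there are classes $\xi, \zeta \in \Hm(C)$ such that
\begin{enumerate}
\item $\xi$ is non-torsion and has bigrading $(0,0)$,
\item $U^k \zeta = 0$,
\item $\iota(\pi\xi) = \pi(\xi + \zeta)$ in $\Hh(C)$.
\end{enumerate}
If there is no such $k$, put $N(C) = \infty$. For a knot $K$, put $N(K) = N(\CFK(K))$.
\end{definition}

\begin{proposition}\label{prop:N}
The value $N(C)$ depends only on the local equivalence class of $C$, and vanishes for $\F[U,V]$. Moreover,
\[ N(C \otimes C') \leq \max\{N(C), N(C')\}. \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tower}, a local map takes a pair $(\xi,\zeta)$ as in Definition~\ref{def:N} to another such pair with the same $k$. This proves invariance. For $\F[U,V]$, take $\xi = 1$ and $\zeta = 0$.

Now let $(\xi,\zeta)$ and $(\xi',\zeta')$ be pairs for $C$ and $C'$ with a common $k$. The map $\Phi$ vanishes on the image of $\pi$, because $\Phi z = \partial D_U z$ for a cycle $z$ in $C/(V)$. In particular, it kills $\iota(\pi\xi)$. The term $\Phi \otimes \Psi$ in Theorem~\ref{thm:zemke} therefore drops out, and
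\[ \iota\big(\pi(\xi \otimes \xi')\big) = \pi\big((\xi+\zeta) \otimes (\xi'+\zeta')\big). \]
The class $\xi \otimes \xi'$ is non-torsion by Lemma~\ref{lem:tower}, and the other three terms on the right are annihilated by $U^k$.
\end{proof}

\begin{proposition}\label{prop:values}
For every $n \geq 2$, we have $N(K_n) \leq 1$ and $N(-K_n) = n$.
\end{proposition}

\begin{proof}
We begin with the upper bounds. Let $(C,k)$ be $(C_n, 1)$ or $(C_n^*, n)$, so that every sink of $C$ receives an arrow of length at most $k$. By Lemma~\ref{lem:a},
\[ \iota(a) = a + u + v \quad \text{in } \Hh(C), \]
where $u$ and $v$ are sums of sinks of bigrading $(0,0)$, those in $u$ receiving a $U$-arrow of length at most $k$ and those in $v$ a $V$-arrow of length at most $k$. Regard $u$ and $v$ as elements of $C$, and put
\[ \xi = [a + v], \qquad \zeta = [u + \iota(v)] \qquad \text{in } \Hm(C). \]
Sinks are torsion by \eqref{eq:Hminus}, so $\xi$ is non-torsion. As $V^k v$ is a boundary modulo $U$, the element $U^k \iota(v)$ is a boundary modulo $V$. So is $U^k u$, and hence $U^k\zeta = 0$. Finally,
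\[ \iota(\pi\xi) = a + u + v + \iota(v) = \pi(\xi+\zeta). \]
Thus $N(C) \leq k$.

For the lower bound, let $(\xi,\zeta)$ be any pair for $C_n^*$ as in Definition~\ref{def:N}. The space $\Hh(C_n^*)$ is dual to $\Hh(C_n)$, and $\iota^*$ is the transpose of $\iota$. Evaluating condition (3) on $b$ and using Lemma~\ref{lem:b}, we obtain
\[ \langle \pi\zeta, b \rangle = \langle \pi\xi, \iota(b) + b \rangle = \langle \pi\xi, a \rangle = 1, \]
where the last equality follows from condition (1) and \eqref{eq:Hminus}. So $\zeta$ projects to a generator of the summand $\F[U]/(U^n) \cdot b^*$ of $\Hm(C_n^*)$. Hence $U^{n-1}\zeta \neq 0$, and $N(C_n^*) \geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K = \sum_{m=2}^n r_m K_m$ in $\cC$, with $r_n \neq 0$. Replacing $K$ by $-K$ if necessary, assume that $r_n > 0$. Then
\[ -K_n = -K + (r_n - 1)K_n + \sum_{m<n} r_m K_m. \]
Apart from $-K$, the right side is a sum of copies of $K_n$ and of $\pm K_m$ with $m < n$. Each of these has $N \leq n-1$ by Proposition~\ref{prop:values}, so Proposition~\ref{prop:N} gives
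\[ n = N(-K_n) \leq \max\{N(-K),\, n-1\}. \]
Therefore $N(-K) \geq n > 0$, and the class of $K$ in $\mathfrak I_K$ is non-trivial.
\end{proof}

\section{The concordance unknotting number}\label{sec:unknotting}

Alishahi-Eftekhary \cite[Theorem 1.1]{AE} showed that if a knot $J$ has unknotting number $u(J)$, then $U^{u(J)}$ annihilates the torsion submodule of $\HFKm(J)$. It follows from Definition~\ref{def:N} that $N(J) \leq u(J)$ whenever $N(J)$ is finite.

\begin{proof}[Proof of Corollary~\ref{cor:unknotting}]
We may assume that $n$ is the largest index with non-zero coefficient. Since $u_c(K) = u_c(-K)$, we may also assume that this coefficient is positive. The proof of Theorem~\ref{thm:main} shows that $N(-K) \geq n$, while Propositions~\ref{prop:N} and~\ref{prop:values} give $N(-K) \leq n$. Hence every knot $J$ concordant to $-K$ satisfies $u(J) \geq N(J) = n$.
\end{proof}

\end{document}
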